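\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\amix}{a_{\mathrm{mix}}}

\begin{document}

\title[A short proof of the parameter ASIP]
{A short proof of the parameter ASIP for the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_a(x)=ax(1-x)$ and let $\varphi$ be H\"older. Aspenberg, Baladi, and
Persson proved that the normalised sums of $\varphi$ along the critical orbit
of $T_a$, viewed as functions of $a$, satisfy an almost sure invariance
principle (ASIP) with any error exponent $\gamma>2/5$, on a Cantor set of
Collet--Eckmann (CE) parameters built around a mixing Misiurewicz parameter.
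We give a short proof, which yields any $\gamma>1/4$ and applies to every
positive measure set of mixing, polynomially recurrent CE parameters with
nonzero variance. We use one martingale, defined on the whole parameter
interval, and estimate it at one parameter at a time. We perform no parameter
exclusion, and need neither uniform decay of correlations nor fractional
response.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Motivation}

Real random variables $(\xi_n)_{n\ge1}$ satisfy the \emph{almost sure
invariance principle (ASIP) with error exponent $\gamma$} if some probability
space carries a standard Brownian motion $W$ and a sequence $(\eta_n)$ with the
same law as $(\xi_n)$, such that almost surely
\[
\sum_{n=1}^N\eta_n=W(N)+O(N^\gamma)\,.
\]
For $\gamma<1/2$, this implies the functional central limit theorem and the law
of the iterated logarithm \cite{PS}.

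Let $T_a(x)=ax(1-x)$ act on $I=[0,1]$, put $c=1/2$, and write
\[
x_n(a)=T_a^{n+1}(c)\,,\qquad D_n(a)=(T_a^n)'(x_0(a))\,,\qquad
K(a)=[x_1(a),x_0(a)]\,.
\]
The parameter $a$ is \emph{Collet--Eckmann} (CE) if
$\liminf n^{-1}\log|D_n(a)|>0$, and \emph{mixing} if $T_a$ is topologically
mixing on $K(a)$. Every CE parameter in $(2,4)$ exceeds $3$, so we take
$a\in[3,4)$ throughout. A mixing CE map has a unique absolutely continuous
invariant probability measure $\mu_a$. For H\"older $\varphi\colon I\to\mathbb
R$, define $\sigma_a(\varphi)\ge0$ by
\begin{equation}\label{variance}
\sigma_a(\varphi)^2=\sum_{l\in\mathbb Z}\biggl[\int\varphi\cdot
(\varphi\circ T_a^{|l|})\,d\mu_a-\Bigl(\int\varphi\,d\mu_a\Bigr)^2\biggr]\,.
\end{equation}

For a fixed CE map and a random initial point, the ASIP is due to Melbourne and
Nicol \cite{MN}. Here the initial point is $c$ and the parameter is random. In
this setting, Avila and Moreira \cite{AM2} obtained the law of large numbers,
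and Schnellmann \cite{Sch} proved an ASIP for piecewise expanding families.
Aspenberg, Baladi, and Persson \cite{ABP} then proved an ASIP for the quadratic
family. They also report work in progress by Gao and Shen on the law of the
iterated logarithm at almost every mixing CE parameter. Our purpose is to
simplify the proof of the main theorem of \cite{ABP}, which is the only proof
known to us.

\subsection{Statement of the Results (Theorems~\ref{main} and~\ref{general})}

Call $a$ \emph{polynomially recurrent} if there is $\kappa\ge1$ with
$|T_a^n(c)-c|\ge n^{-\kappa}$ for all large $n$. Call $a$ \emph{Misiurewicz} if
$\inf_{n\ge1}|T_a^n(c)-c|>0$ and all cycles are repelling. Such parameters are
CE \cite{dMvS}. As in \cite{ABP}, the number $\amix<4$ is such that all CE
parameters in $(\amix,4)$ are mixing. When $\sigma_a(\varphi)\ne0$, set
\[
\varphi_a=\frac{\varphi-\int\varphi\,d\mu_a}{\sigma_a(\varphi)}\,,\qquad
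\xi_n(a)=\varphi_a(x_n(a))\,,\quad n\ge1\,.
\]

\begin{theorem}[ASIP Near a Misiurewicz Parameter]\label{main}
Let $\Omega_*$ be the set of all polynomially recurrent CE parameters in
$(\amix,4)$, and let $a_*\in(\amix,4)$ be Misiurewicz. Then $a_*$ belongs to
$\Omega_*$ and is a Lebesgue density point of $\Omega_*$. For each H\"older
$\varphi$ with $\sigma_{a_*}(\varphi)\ne0$, there is $\epsilon_\varphi>0$ such
that $\sigma_a(\varphi)\neq0$ at every point of
$\Omega_*\cap[a_*-\epsilon_\varphi,a_*+\epsilon_\varphi]$, and such that, for
normalised Lebesgue measure on this set, $(\xi_n)$ satisfies the ASIP with
every error exponent $\gamma>1/4$.
\end{theorem}

This contains \cite[Theorem~1.1]{ABP}, where $\gamma>2/5$. We deduce it from a
statement in which $a_*$ plays no role.

\begin{theorem}[ASIP on an Arbitrary Set]\label{general}
Let $\varphi$ be H\"older. Let $\Omega\subset[3,4)$ be a Borel set of positive
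Lebesgue measure, consisting of mixing, polynomially recurrent CE parameters
with $\sigma_a(\varphi)\ne0$. Then, for normalised Lebesgue measure on
$\Omega$, the sequence $(\xi_n)$ satisfies the ASIP with every error exponent
$\gamma>1/4$.
\end{theorem}

No constant is assumed to be uniform on $\Omega$. The theorem applies in
particular to the Cantor sets used in \cite{ABP}. That paper asks for a larger
parameter set, and our $\Omega_*$ has full measure among the CE parameters of
$(\amix,4)$, by \cite[Theorem~B]{AM1}.

\subsection{Structure of the Proof}

The proof in \cite{ABP} builds a Cantor set by a variant of
Benedicks--Carleson exclusion. It establishes uniform mixing and H\"older
dependence of $\mu_a$ and $\sigma_a$ on that set, using \cite{BBS}. It then
estimates second and fourth moments of blocks, keeping track of the measure of
the excluded parameters.

We avoid these steps by conditioning on $\Omega$ only at the very end. The
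filtration is made of dyadic intervals and is defined by one inequality on all
of $[3,4)$. The martingale is also defined everywhere, and crude bounds on its
increments suffice for all the probabilistic estimates. Dynamics is needed only
to evaluate conditional expectations at a given point $b\in\Omega$. This
involves only the map $T_b$, so all constants may depend on $b$.

Section~\ref{single} lists the dynamical results that we quote, and shows by
means of periodic orbits that $\sigma_a(\varphi)\ne0$ is an open condition.
Section~\ref{switch} computes the conditional expectations.
Section~\ref{proof} constructs the martingale and concludes.

Several ideas are borrowed. Freezing the parameter on a small interval is the
basic device of \cite{Sch,ABP}, and Lemma~\ref{affine} is a variant of Tsujii's
distortion estimates \cite{Ts1}. Proposition~\ref{livsic} is a Liv\v sic
theorem, proved in the usual way (compare \cite{BHN}). The martingale is
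Gordin's \cite{Gor}, its squares are treated in the spirit of \cite{KKM1}, and
the use of Skorokhod embedding goes back to Strassen \cite{St} (see also
\cite{PS}). Changes of measure in the ASIP by coupling appear in
\cite{Ko,Gou}.

We write $|J|$ for the Lebesgue measure of $J$. The letter $C$ denotes
constants which may change from line to line, and may depend on the observable
and on the parameter $b$ under consideration.

\section{Bounds for a Single Map. Nonvanishing of the Variance}\label{single}

\subsection{Basic Properties and Quoted Results}

Since $|T_a'|\le4$ and $|\partial_aT_a|\le1/4$ on $I$, induction gives
\begin{equation}\label{shadow}
|T_a^k(x)-T_b^k(x)|\le4^k|a-b|\,,\qquad x\in I\,,\ k\ge0\,.
\end{equation}
The interval $K(a)$ is $T_a$-invariant, so it contains every $x_n(a)$. All
cycles of a CE map are repelling, since a nonrepelling cycle would attract $c$.

Fix a mixing CE parameter $b\in[3,4)$, and write $T=T_b$, $K=K(b)$,
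$\mu=\mu_b$. If $J\subset K$ is a nontrivial interval then, by mixing, $T^nJ$
contains $c$ for all large $n$. So it also contains $T(c)$ and $T^2(c)$ for all
large $n$, that is,
\begin{equation}\label{cover}
T^nJ=K\quad\text{for all large }n\,.
\end{equation}

We quote the following results. The first three concern only the map $T$.

\begin{enumerate}
\item[(A)] \emph{The invariant measure} (\cite{KN}, \cite[Theorem~2]{BLS}). The
measure $\mu$ is mixing and equivalent to Lebesgue measure on $K$. For H\"older
$\varphi$, the terms of \eqref{variance} decay exponentially in $|l|$.

\item[(B)] \emph{Inducing} (\cite[Section~4]{BLS}). There are an interval
$Y\subset K$, a partition (mod $0$) of $Y$ into intervals $Y_i$, and integers
$R_i\geq1$, such that $F|_{Y_i}=T^{R_i}$ is a diffeomorphism onto $Y$, and
$\sum_{R_i>n}|Y_i|$ decays exponentially in $n$. The map $F$ is Gibbs--Markov:
its $k$-cylinders are exponentially short in $k$, and the oscillation of
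$\log|F'|$ on them is exponentially small in $k\ge1$. In particular, $F^k$ has
uniformly bounded distortion on $k$-cylinders.

\item[(C)] \emph{Young's theorem} (\cite[Theorems~1--3]{Yo}; see \cite{KKM2}
for the dependence on the norms). In the situation of (B), let
$q=\gcd\{R_i\}$. There are a probability measure $\nu$ and $\theta<1$ such
that, for all Lipschitz $f$ on $Y$ and bounded Borel $\Psi$,
\[
\biggl|\int_Yf\cdot(\Psi\circ T^{qk})\,dx-\int_Yf\,dx\int\Psi\,d\nu\biggr|
\le C\theta^k\|f\|_{\mathrm{Lip}}\sup|\Psi|\,.
\]
(This is exponential mixing of the tower for $T^q$ with return times $R_i/q$,
for densities supported on its base.)

\item[(D)] \emph{Transversality} (\cite{Ts2,Le}). At every CE parameter $b$,
the ratio $x_n'(b)/D_n(b)$ converges to a finite nonzero limit.

\item[(E)] \emph{Density} (\cite[Main Theorem]{GS}, whose nondegeneracy
hypothesis is (D)). Every CE parameter in $(3,4)$ is a Lebesgue density point
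of the set of polynomially recurrent CE parameters.
\end{enumerate}

Statement (E) is a form of the Jakobson--Benedicks--Carleson theorem. At a
Misiurewicz parameter it also follows from \cite[Section~V.6]{dMvS}, on which
\cite{ABP} relies, together with \cite[Theorem~B]{AM1}. It is not used for
Theorem~\ref{general}.

\subsection{Equidistribution of Intervals}

The next lemma is a routine consequence of (A)--(C). For related statements,
see \cite{KN,NS} and \cite[Lemma~14]{Se}.

\begin{lemma}[Equidistribution and Shrinking]\label{equi}
There are $\rho<1$ and $r\in(0,|K|)$ such that, for all intervals $J\subset K$,
all $n\ge0$, and all bounded Borel $\Psi$,
\begin{gather}
\biggl|\int_J\Psi\circ T^n\,dx-|J|\int\Psi\,d\mu\biggr|\le
C\rho^n\sup|\Psi|\,,\label{mix}\\
|T^nJ|\le r\quad\Longrightarrow\quad|J|\le C\rho^n\,.\label{shrink}
\end{gather}
\end{lemma}

\begin{proof}
Letting $k\to\infty$ in (C) and using (A), we see that $\nu=\mu$. Applying (C)
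to $\Psi\circ T^j$ for $0\le j<q$, and increasing $\theta<1$, we may take
$q=1$.

Fix $N$ with $T^NY=K$. Choose finitely many disjoint subintervals of $Y$ on
which $T^N$ is monotone and whose images partition $K$. Let $J'$ be the set of
their points which $T^N$ maps into $J$, and put $f=|(T^N)'|\,1_{J'}$. Then
\[
\int_Yf\,dx=|J|\,,\qquad
\int_J\Psi\circ T^n\,dx=\int_Yf\cdot(\Psi\circ T^{n+N})\,dx\,.
\]
The supremum and the variation of $f$ are bounded independently of $J$. So
averaging $f$ over windows of length $t$ gives $f_t$ with
$\|f-f_t\|_{L^1}\le Ct$ and $\|f_t\|_{\mathrm{Lip}}\le C/t$. Applying (C) to
$f_t$ with $t=\theta^{n/2}$ gives \eqref{mix}, with $\rho=\sqrt\theta$.

Choose $r$ so that intervals of length at most $r$ have $\mu$-measure at most
$1/2$. Then \eqref{mix} for $\Psi=1_{T^nJ}$ gives \eqref{shrink}.
\end{proof}

\subsection{Periodic Orbits and the Variance $\sigma_a(\varphi)$}

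\begin{proposition}[Nonvanishing of the Variance]\label{livsic}
Let $\varphi$ be H\"older and let $b\in[3,4)$ be a mixing CE parameter. Then
$\sigma_b(\varphi)=0$ if and only if $\varphi$ has the same average on all
cycles of $T_b$ in $K(b)$. If $\sigma_b(\varphi)\ne0$, then
$\sigma_a(\varphi)\ne0$ for all mixing CE parameters $a$ close enough to $b$.
\end{proposition}

\begin{proof}
For the equivalence, assume $\int\varphi\,d\mu=0$ and put
$S_n=\sum_{j<n}\varphi\circ T^j$. By (A),
\begin{equation}\label{L2}
\int S_n^2\,d\mu=n\sigma_b(\varphi)^2+O(1)\,.
\end{equation}
If $J\subset K$ is an interval with $|T^nJ|\le r$, then $|T^jJ|\le C\rho^{n-j}$
for $j\le n$, by \eqref{shrink}. Hence there is $B$, independent of $n$ and
$J$, such that
\begin{equation}\label{bowen}
|T^nJ|\le r\quad\Longrightarrow\quad\sup_JS_n-\inf_JS_n\le B\,.
\end{equation}

Suppose that all cycles in $K$ have average $A$. By \eqref{cover} and
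compactness, there is $N$ such that $T^N$ maps every subinterval of $K$ of
length $r$ onto $K$. Given $x\in K$ and $n$, choose by continuity a closed
interval $J\subset K$ containing $x$ with $|T^nJ|=r$. Then $T^{n+N}J\supset J$,
so $J$ contains a fixed point of $T^{n+N}$. By \eqref{bowen},
$|S_n(x)-nA|\le B+2N\sup|\varphi|$. Integrating gives $A=0$, and then
\eqref{L2} gives $\sigma_b(\varphi)=0$.

Conversely, suppose $\sigma_b(\varphi)=0$. Then $(S_n)$ is bounded in
$L^2(\mu)$. If $-u$ is a weak limit point of its Ces\`aro means, then
$\varphi=u\circ T-u$, so that
\begin{equation}\label{cob}
u\circ T^n=u+S_n\quad\text{almost everywhere on }K\,.
\end{equation}
Choose $M$ such that $G=\{x\in Y:|u(x)|\le M\}$ has positive measure. Take a
density point of $G$ at which all iterates of $F$ are defined. Let $J_k$ be the
$k$-cylinder containing it, and write $F^k=T^{n_k}$ on $J_k$. We can cut $J_k$
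into $\lceil1/r\rceil$ intervals to which \eqref{bowen} applies with $n=n_k$.
So, by \eqref{cob}, the essential oscillation of $u$ on $F^k(G\cap J_k)$ is at
most $2M+\lceil1/r\rceil B$. By bounded distortion, the measure of this set
tends to $|Y|$. Thus $u$ is essentially bounded on $Y$, and hence on $K$, by
\eqref{cover} and \eqref{cob}. The continuous functions $S_n$ are therefore
uniformly bounded on $K$, and every cycle in $K$ has average zero.

Finally, if $\sigma_b(\varphi)\ne0$, pick two cycles in $K(b)$ with different
averages. They avoid the endpoints of $K(b)$. Indeed, the only preimage of
$x_0(b)$ is $c$, which is not periodic, and the only preimage of $x_1(b)$ in
$K(b)$ is $x_0(b)$, because $1-x_0(b)<x_1(b)$. Being repelling, both cycles
continue to nearby parameters $a$. There they still lie in $K(a)$ and have
different averages. Now apply the equivalence at $a$.
\end{proof}

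\section{From Dyadic Parameter Intervals to the Phase Space}\label{switch}

Write $u_n\approx v_n$ if $u_n-v_n=O(n^{-p})$ for every $p$. Put
\[
\ell_n=\lceil\log(n+2)\rceil\,,\qquad\delta_n=e^{-\ell_n^2}\,,\qquad
g_n=\ell_n^3\,.
\]
Then $\delta_n\approx0$, and $\rho^{g_n}/\delta_n\approx0$ for every
$\rho\in(0,1)$.

For $n\ge0$, let $\PP_n$ be the set of maximal half-open dyadic intervals
$\omega\subset[3,4)$ such that
\begin{equation}\label{partition}
|\omega|\cdot\max_{0\le j\le n}\,\sup_\omega|x_j'|\le\delta_n\,.
\end{equation}
All short enough intervals satisfy \eqref{partition}, and the condition becomes
stronger as $n$ grows. So $\PP_n$ is a finite partition of $[3,4)$, and
$\PP_{n+1}$ refines $\PP_n$. Let $\FF_n$ be the $\sigma$-algebra generated by
$\PP_n$, and let $E_n$ be conditional expectation given $\FF_n$, for Lebesgue
measure on $[3,4)$. It is defined at every point: $E_n[f](b)$ is the average of
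$f$ over the element of $\PP_n$ containing $b$.

The following proposition is all that we need to know about the dependence of
the critical orbit on the parameter.

\begin{proposition}[Conditional Moments]\label{moments}
Let $b\in[3,4)$ be a mixing, polynomially recurrent CE parameter, and let
$\psi$ be H\"older. Then, uniformly in $n+g_n\le i\le j\le n+\sqrt n$,
\begin{align*}
E_n[\psi(x_i)](b)&\approx\int\psi\,d\mu_b\,,\\
E_n[\psi(x_i)\psi(x_j)](b)&\approx\int\psi\cdot(\psi\circ
T_b^{j-i})\,d\mu_b\,.
\end{align*}
\end{proposition}

Its proof uses a distortion lemma.

\begin{lemma}[An Almost Affine Iterate]\label{affine}
Let $b$ be as above, and let $\omega\in\PP_n$ contain $b$. There is
$\lambda=\lambda(b)>0$ such that, for all large $n$, we have
$|\omega|\le e^{-\lambda n}$, and there is $m=m(n)\le n$ with
\[
|x_m(\omega)|\ge\frac{\delta_n}8\,,\qquad
\sup_{a\in\omega}\Bigl|\frac{x_m'(a)}{x_m'(b)}-1\Bigr|\approx0\,.
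\]
\end{lemma}

\begin{proof}
Write $y_j=x_j(b)$ and $D_j=D_j(b)$, and set
\[
L=\max_{j\le n}|x_j'(b)|\,,\qquad\zeta=\min_{j\le n}|y_j-c|\,,\qquad
C_1=2e\sum_{j\ge0}|D_j|^{-1}\,.
\]
By (D), $\max_{j\le n}|D_j|\le CL$. In particular $L$ grows exponentially with
$n$, and the bound on $|\omega|$ follows from $|\omega|\le\delta_n/L$.
Polynomial recurrence gives $\zeta\ge n^{-C}$, so that
\[
R:=\frac{\zeta}{nC_1\max_{j\le n}|D_j|}\ge\frac{n^{-C}}L\,.
\]

The $x_j$ are polynomials. For \emph{complex} $h$ with $|h|\le R$, put
$z_j=x_j(b+h)$ and $\Delta_j=z_j-y_j$. Then $\Delta_0=h/4$ and
\[
\Delta_{j+1}=T_b'(y_j)\,\Delta_j\Bigl(1+\frac{\Delta_j}{2(y_j-c)}\Bigr)
+h\,z_j(1-z_j)\,.
\]
We claim that $|\Delta_j|\le C_1|hD_j|$ for $j\le n$; note that
$C_1|hD_j|\le\zeta/n$. The claim holds for $j=0$. If it holds up to some $j<n$,
then for $i\le j$ we have $|z_i(1-z_i)|\le2$, and
\[
\frac{|\Delta_{i+1}|}{|D_{i+1}|}\le\Bigl(1+\frac1n\Bigr)
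\frac{|\Delta_i|}{|D_i|}+\frac{2|h|}{|D_{i+1}|}\,.
\]
Iterating this, and using $(1+1/n)^n\le e$, proves the claim for $j+1$.

In particular $|\Delta_j|\le1$ on the disc $|h|\le R$. By Cauchy's estimate,
\[
|x_j''(a)|\le8R^{-2}\le n^CL^2\,,\qquad|a-b|\le R/2\,,\ j\le n\,.
\]
The dyadic parent $\hat\omega$ of $\omega$ has length at most $2\delta_n/L$,
which is less than $R/2$ for large $n$. Therefore
\begin{equation}\label{deriv}
|x_j'(a)-x_j'(b)|\le n^C\delta_nL\le L/2\,,\qquad a\in\hat\omega\,,\ j\le n\,.
\end{equation}
By maximality, $\hat\omega$ violates \eqref{partition}, so
$2|\omega|\cdot2L>\delta_n$. Choose $m\le n$ with $|x_m'(b)|=L$. Then
\eqref{deriv} gives the distortion bound, and also
$|x_m(\omega)|\ge|\omega|L/2\ge\delta_n/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
Let $n$ be large, take $\omega$ and $m$ from Lemma~\ref{affine}, and put
$J=x_m(\omega)\cap K(b)$. We have $x_m(a)\in K(a)$, and for $a\in\omega$ the
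endpoints of $K(a)$ lie within $16|\omega|$ of those of $K(b)$, by
\eqref{shadow}. So $x_m(\omega)\setminus J$ has exponentially small measure,
and $|J|\ge\delta_n/9$. By the distortion bound, if $a$ is uniform on $\omega$,
then the total variation distance between the law of $x_m(a)$ and the uniform
law on $J$ is $\approx0$. Also, by \eqref{shadow},
\begin{equation}\label{freeze}
|x_{m+k}(a)-T_b^k(x_m(a))|\le4^{2\sqrt n}e^{-\lambda n}\approx0\,,\qquad
a\in\omega\,,\ 0\le k\le2\sqrt n\,.
\end{equation}

We claim that $m>n-g_n$. Otherwise $|x_{m+g_n}(\omega)|\le\delta_n$ by
\eqref{partition}, so $|T_b^{g_n}J|\le r$ by \eqref{freeze}. Then
\eqref{shrink} gives $\delta_n/9\le C\rho^{g_n}$, which is false for large $n$.

Thus $g_n\le i-m\le j-m\le2\sqrt n$. Put $\Psi=\psi\cdot(\psi\circ T_b^{j-i})$.
Using in turn \eqref{freeze} with the H\"older continuity of $\psi$, the total
variation bound, and \eqref{mix}, we get
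\begin{align*}
E_n[\psi(x_i)\psi(x_j)](b)
&\approx\frac1{|\omega|}\int_\omega\Psi\bigl(T_b^{i-m}(x_m(a))\bigr)\,da\\
&\approx\frac1{|J|}\int_J\Psi\circ T_b^{i-m}\,dx
=\int\Psi\,d\mu_b+O(\rho^{g_n}/\delta_n)\,.
\end{align*}
The same computation with $\Psi=\psi$ gives the first moment.
\end{proof}

\section{Proof of the Theorems via Skorokhod Embedding}\label{proof}

Fix $\varphi$ and $\Omega$ as in Theorem~\ref{general}. For any filtration, a
negative index is to be read as $0$.

\subsection{The Adapted Approximations $X_n$}

The mean and the variance of $\varphi$ are not defined for all parameters, so
we replace them by estimates made at time $n/2$. For $n\ge1$, put
$k=\lfloor n/2\rfloor$ and $i=k+g_k$, and define on all of $[3,4)$
\begin{gather*}
A_n=E_k[\varphi(x_i)]\,,\qquad
s_n=\max\biggl\{\frac1{g_n}\,,\ \sum_{|l|\le g_k}
\Bigl(E_k[\varphi(x_i)\varphi(x_{i+|l|})]-A_n^2\Bigr)\biggr\}^{1/2},\\
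X_n=\frac{E_n[\varphi(x_n)]-A_n}{s_n}\,.
\end{gather*}
Then $X_n$ is $\FF_n$-measurable, and $|X_n|\le2\sqrt{g_n}\sup|\varphi|$
everywhere.

\begin{lemma}[Pointwise Estimates on $\Omega$]\label{pointwise}
At each point $b\in\Omega$, we have $X_n\approx\xi_n$ and
\begin{gather}
E_n[X_i]\approx0\quad\text{uniformly in }n+g_n\le i\le n+\sqrt n\,,
\label{first}\\
E_{n-g_n}\Bigl[X_n^2+2\sum_{l=1}^{g_n}X_nX_{n+l}\Bigr]\approx1\,.
\label{second}
\end{gather}
\end{lemma}

\begin{proof}
Proposition~\ref{moments} and (A) give\footnote{In particular,
$\int\varphi\,d\mu_a$, $\sigma_a(\varphi)$, and $\xi_n(a)$ are Borel functions
on $\Omega$.}
\[
A_n(b)\approx\int\varphi\,d\mu_b\,,\qquad s_n(b)\approx\sigma_b(\varphi)>0\,.
\]
Let $\omega\in\PP_n$ contain $b$, and let $n\le i\le n+\sqrt n$. Since
$i/2\le n$, the functions $A_i$ and $s_i$ are constant on $\omega$. By
\eqref{partition}, $x_i$ varies by at most $\delta_i$ on each element of
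$\PP_i$. Hence, uniformly in such $i$,
\[
\sup_{a\in\omega}\bigl|X_i(a)-\varphi_b(x_i(a))\bigr|\approx0\,.
\]
Taking $i=n$ and $a=b$ gives $X_n(b)\approx\xi_n(b)$.

We can now apply Proposition~\ref{moments} to the fixed function
$\psi=\varphi_b$, which has mean $0$ and satisfies $\sigma_b(\psi)=1$. This
gives \eqref{first}. Next, $n'=n-g_n$ satisfies $n'+g_{n'}\le n$ and
$n+g_n\le n'+\sqrt{n'}$ for large $n$. So the proposition at time $n'$ shows
that the left-hand side of \eqref{second} is
\[
\approx\int\psi^2\,d\mu_b+2\sum_{l=1}^{g_n}\int\psi\cdot(\psi\circ
T_b^l)\,d\mu_b\,,
\]
and this is $\approx\sigma_b(\psi)^2=1$ by (A).
\end{proof}

\subsection{Martingale Differences $d_n$. Law of Large Numbers for $d_n^2$}

We shall use the following standard estimate three times.

\begin{lemma}[Strong Law With a Lag]\label{lln}
Let $(Z_n)$ be adapted to a filtration $(\GG_n)$, with
$\|Z_n\|_{L^p}=O(n^\epsilon)$ for all $p<\infty$ and $\epsilon>0$. Let
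$1\le h_n\le g_n$ be integers. Then, almost surely, for every $\epsilon>0$,
\[
\sum_{n=1}^N\bigl(Z_n-E(Z_n\mid\GG_{n-h_n})\bigr)=O(N^{1/2+\epsilon})\,.
\]
\end{lemma}

\begin{proof}
The sum equals
\[
\sum_{0\le l<g_N}\ \sum_{\substack{n\le N\\h_n>l}}
\bigl(E(Z_n\mid\GG_{n-l})-E(Z_n\mid\GG_{n-l-1})\bigr)\,.
\]
Each inner sum is a sum of martingale differences. For $p\geq2$, the
inequalities of Burkholder and Minkowski bound its $L^p$ norm by
$C_p\sqrt N\max_{n\le N}\|Z_n\|_{L^p}$. So the whole sum has $L^p$ norm
$O(N^{1/2+\epsilon/2})$. Take $p>2/\epsilon$, and apply Markov's inequality and
the Borel--Cantelli lemma.
\end{proof}

Define, on all of $[3,4)$,
\[
v_n=\sum_{l=1}^{g_n}E_n[X_{n+l}]\,,\qquad w_n=E_{n-1}[X_n+v_n]\,,\qquad
d_n=X_n+v_n-w_n\,.
\]
Then $(d_n)_{n\ge1}$ is a martingale difference sequence for $(\FF_n)$. The
suprema of $|v_n|$, $|w_n|$, and $|d_n|$ are bounded by a power of $\log n$ for
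large $n$.

\begin{lemma}[Martingale Approximation]\label{mart}
At almost every point of $\Omega$, for every $\epsilon>0$,
\[
\sum_{n=1}^N\xi_n=\sum_{n=1}^Nd_n+O(N^\epsilon)\,,\qquad
\sum_{n=1}^Nd_n^2=N+O(N^{1/2+\epsilon})\,.
\]
\end{lemma}

\begin{proof}
At each point of $\Omega$, \eqref{first} at time $n-1$ gives
\begin{equation}\label{tele}
w_n-v_{n-1}=\sum_{i=n+g_{n-1}}^{n+g_n}E_{n-1}[X_i]\approx0\,.
\end{equation}
So $d_n\approx\xi_n+v_n-v_{n-1}$, and the first claim follows by summation.

Squaring the identity $d_n+w_n=X_n+v_n$ gives
\[
d_n^2=Q_n-2w_nd_n+(v_n^2-w_n^2)\,,\qquad\text{where }Q_n=X_n^2+2X_nv_n\,.
\]
We sum the three terms over $n\le N$. Since $E_{n-g_n}[Q_n]$ is the left-hand
side of \eqref{second}, Lemma~\ref{lln} with $h_n=g_n$ gives
$\sum Q_n=N+O(N^{1/2+\epsilon})$ almost everywhere on $\Omega$. Since
$E_{n-1}[w_nd_n]=0$, Lemma~\ref{lln} with $h_n=1$ gives
$\sum w_nd_n=O(N^{1/2+\epsilon})$ almost everywhere. Finally,
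$v_n^2-w_n^2\approx v_n^2-v_{n-1}^2$ on $\Omega$ by \eqref{tele}, so the last
sum is $O(N^\epsilon)$.
\end{proof}

\subsection{Embedding, and Conditioning on $\Omega$}

We need two classical theorems.

\begin{theorem}[Skorokhod Embedding, {\cite[Theorem~A.1]{HH}}]\label{skor}
Let $(d_n)_{n\ge1}$ be square-integrable martingale differences. Some
probability space carries a standard Brownian motion $W$, a filtration
$(\GG_n)$, and random times $0=\tau_0\le\tau_1\le\cdots$ with the following
properties. The sequences $t_n=\tau_n-\tau_{n-1}$ and
$\tilde d_n=W(\tau_n)-W(\tau_{n-1})$ are adapted, $(\tilde d_n)$ has the same
law as $(d_n)$, and
\[
E(t_n-\tilde d_n^{\,2}\mid\GG_{n-1})=0\,,\qquad
E(t_n^p)\le C_pE(|\tilde d_n|^{2p})\,,\quad p\ge1\,.
\]
\end{theorem}

\begin{theorem}[Goldstein's Coupling, {\cite{Gol}, \cite[Chapter~4]{Th}}]
\label{gold}
If two probability measures on $\mathbb R^{\mathbb N}$ agree on the tail
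$\sigma$-algebra, then they have a coupling under which the two sequences
almost surely coincide from some (random) index on.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Theorem~\ref{skor} to our sequence $(d_n)$. Lemma~\ref{lln}, for
$Z_n=t_n-\tilde d_n^{\,2}$ and $h_n=1$, gives almost surely
\[
\tau_N=\sum_{n=1}^N\tilde d_n^{\,2}+O(N^{1/2+\epsilon})\,.
\]
Enlarge the probability space, using the conditional law of the parameter given
the sequence $(d_n)$, so that it carries a uniform random point
$\mathbf a\in[3,4)$ with $d_n(\mathbf a)=\tilde d_n$ for all $n$. By
Lemma~\ref{mart}, almost surely on the event $\{\mathbf a\in\Omega\}$, for
every $\epsilon>0$,
\[
\sum_{n=1}^N\xi_n(\mathbf a)=W(\tau_N)+O(N^\epsilon)\,,\qquad
\tau_N=N+O(N^{1/2+\epsilon})\,.
\]
For $s\in(0,1)$, the reflection principle and the Borel--Cantelli lemma give
$\sup_{|t-N|\le N^s}|W(t)-W(N)|=O(N^{s/2}\log N)$ almost surely. Hence, almost
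surely on $\{\mathbf a\in\Omega\}$,
\begin{equation}\label{asip}
\sum_{n=1}^N\xi_n(\mathbf a)=W(N)+O(N^\gamma)\quad\text{for every }\gamma>1/4\,.
\end{equation}

Now condition on $\{\mathbf a\in\Omega\}$, which has positive probability. Then
$\mathbf a$ is uniform on $\Omega$ and \eqref{asip} holds almost surely, but
$W$ need no longer be a Brownian motion. However, the conditional law of the
sequence $(W(n)-W(n-1))_{n\ge1}$ is absolutely continuous with respect to the
law of independent standard Gaussians. By Kolmogorov's zero-one law, these two
laws agree on the tail $\sigma$-algebra. So, by Theorem~\ref{gold}, a further
enlargement of the conditioned space carries a standard Brownian motion $W'$
such that, almost surely,
\[
W'(n)-W'(n-1)=W(n)-W(n-1)\quad\text{for all large }n\,.
\]
Then $W'(N)-W(N)$ is eventually constant, and \eqref{asip} holds with $W'$ in
place of $W$. This is the ASIP, with $\eta_n=\xi_n(\mathbf a)$.
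\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Omega_*$ is Borel and consists of mixing parameters. The Misiurewicz
parameter $a_*$ is CE and polynomially recurrent, so it lies in $\Omega_*$. It
is a density point of $\Omega_*$ by (E). Proposition~\ref{livsic} gives
$\epsilon_\varphi>0$ such that $\sigma_a(\varphi)\ne0$ on
$\Omega=\Omega_*\cap[a_*-\epsilon_\varphi,a_*+\epsilon_\varphi]$. This set has
positive measure, so Theorem~\ref{general} applies to it.
\end{proof}

\end{document}
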